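\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\V}{\mathscr V}
\newcommand{\Sc}{\mathscr S}
\newcommand{\M}{\mathscr M}
\newcommand{\E}{\mathscr E}
\newcommand{\W}{\mathscr L^{1,2}}
\newcommand{\nh}{\nabla_{\mathscr H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[$\Gamma^{1,\alpha}$ boundary Schauder estimates]{An elementary proof of the $\Gamma^{1,\alpha}$ boundary Schauder estimates in Carnot groups}
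\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Banerjee, Garofalo and Munive on $\Gamma^{1,\alpha}$ regularity near a non-characteristic $C^{1,\alpha}$ boundary in a Carnot group. The only estimate for solutions that it uses is the Caccioppoli inequality. The interior Schauder estimate comes out of the same argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a horizontal Laplacean, the validity of Schauder estimates at the boundary depends on whether the horizontal directions are transversal to it. Jerison \cite{Je} proved such estimates in the Heisenberg group at non-characteristic points, and showed that they can fail at characteristic ones. For a Carnot group $\G$ of any step, Banerjee, Garofalo and Munive \cite{BGM} obtained the first-order estimate for equations in divergence form near a non-characteristic boundary of class $C^{1,\alpha}$. This is the smoothness known for the free boundary in the obstacle problem of \cite{DGP}. The purpose of this paper is to prove their theorem from first principles.

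The notation is explained in Section \ref{S:prel}. Let $\A=[a_{ij}]$ be a symmetric $m\times m$ matrix-valued function such that, for some $\lambda>0$,
\begin{equation}\label{ell}
\lambda\,\mathbb I_m\le \A\le\lambda^{-1}\mathbb I_m .
\end{equation}
Let $\Om\subset\G$ be a bounded open set and $p_0\in\pa\Om$. With $B(p_0,s)$ the gauge ball, put $\V_s=\Om\cap B(p_0,s)$ and $\Sc_s=\pa\Om\cap B(p_0,s)$. The problem under study is
\begin{equation}\label{dp}
\sum_{i,j=1}^m X_i^\star(a_{ij}X_ju)=\sum_{i=1}^m X_i^\star f_i+g\quad\text{in }\V_s,\qquad u=\phi\quad\text{on }\Sc_s .
\end{equation}

\begin{theorem}\label{main}
Let $0<\alpha<1$ and $0<s\le1$. Let $\Om$ be of class $C^{1,\alpha}$, with no characteristic point on $\Sc_s$. Assume \eqref{ell} and
\[
a_{ij},\,f_i\in\Gamma^{0,\alpha}(\overline{\V_s}),\qquad g\in L^\infty(\V_s),\qquad \phi\in\Gamma^{1,\alpha}(\overline{\V_s}).
\]
Then every weak solution $u\in\W_{loc}(\V_s)\cap C(\overline{\V_s})$ of \eqref{dp} belongs to $\Gamma^{1,\alpha}(\overline{\V_{s/2}})$, and
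\begin{multline}\label{ap}
s\|\nh u\|_{L^\infty(\V_{s/2})}+s^{1+\alpha}[\nh u]_{\Gamma^{0,\alpha}(\V_{s/2})}\\
\le C\Big(\|u\|_{L^\infty(\V_s)}+s^{1+\alpha}[f]_{\Gamma^{0,\alpha}(\V_s)}+s^2\|g\|_{L^\infty(\V_s)}+\Phi\Big).
\end{multline}
Here $\Phi=\|\phi\|_{L^\infty(\V_s)}+s\|\nh\phi\|_{L^\infty(\V_s)}+s^{1+\alpha}[\nh\phi]_{\Gamma^{0,\alpha}(\V_s)}$, and $C$ depends on $\G$, $\alpha$, $\lambda$, $[\A]_{\Gamma^{0,\alpha}(\V_s)}$ and $\Om$.
\end{theorem}

\begin{remark}
The estimate displayed in \cite[Theorem 1.1]{BGM} has no term in $\phi$, and is to be read after the reduction to $\phi=0$ made there. Such a term is needed in general, as $u=\phi=e^{-kx_2}\cos kx_1$ in a Euclidean half-disc shows for large $k$. The dependence of $C$ on $\Om$ is only through the number $\kappa$ in \eqref{kappa}, which quantifies that the boundary is $C^{1,\alpha}$ and non-characteristic.
\end{remark}

The proof in \cite{BGM} is an iteration in the manner of Caffarelli \cite{Ca}. It relies on the interior Schauder estimates of Xu and Zuily \cite{XZ}, on the boundary H\"older estimate of Danielli \cite{D}, and on the smoothness up to the boundary of Kohn and Nirenberg \cite{KN} and Derridj \cite{De}, which is reached through a barrier construction. The extension to Dini data by Manna and Verma \cite{MV} follows the same scheme, and the higher-order theory in \cite{BGM2} also rests on \cite{KN}. For smooth boundaries, see also \cite{BCC,St}.

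We use none of these results, nor hypoellipticity, nor the maximum principle. There are two points in the argument. The first is a Liouville theorem in a vertical half-space (Theorem \ref{liouville}). A left translation along the top layer of $\G$ preserves the equation and the half-space. It is also a right translation, so the horizontal gradient controls its increments. This allows us to discard the layers one by one, until a harmonic function in a Euclidean half-space is left. The second point is a single blow-up in $L^2$ (Lemma \ref{compact}), which handles interior and boundary points together. At the boundary we compare $u$ with multiples of a defining function and extend by zero, so that compactness follows from the energy estimate.

Several of the ideas have earlier sources. The derivation of Schauder estimates from a Liouville theorem is due to Simon \cite{Si}. The closest model for our blow-up is that of Ros-Oton and Serra \cite[Section 3]{RS} for nonlocal equations, where the solution is projected in $L^2$ onto the multiples of a power of a regularized distance. We project only once, at the smallest scale, which removes their summation over dyadic scales. Approximation by multiples of the distance appears in \cite{DS} and, in Carnot groups, in \cite{BGM2}. Lowering the growth of a solution by differences and the Caccioppoli inequality is a device of Moser and Struwe \cite{MS}. Treating the central directions first is familiar from \cite{Cap,ST,IS}. In the whole group Theorem \ref{liouville} is well known, see \cite[Section 5.8]{BLU}. The final step is Campanato's argument \cite{Cam}.

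Section \ref{S:prel} fixes the notation and records some calculus facts. Section \ref{S:basic} contains the energy estimate and the Liouville theorem. Theorem \ref{main} is proved in Section \ref{S:main}.

\section{Preliminaries}\label{S:prel}

The general facts on Carnot groups recalled here can be found in \cite{FS,BLU}. Let $\g=\g_1\oplus\dots\oplus\g_\sigma$ be the stratified Lie algebra of $\G$, so that $[\g_1,\g_j]=\g_{j+1}$, with $\g_{\sigma+1}=\{0\}$. We identify $p=\exp(\xi_1+\dots+\xi_\sigma)$ with $(\xi_1,\dots,\xi_\sigma)$, and denote the identity by $e$. Lebesgue measure in these coordinates is bi-invariant. The dilations $\delta_r(p)=(r\xi_1,\dots,r^\sigma\xi_\sigma)$ are automorphisms with Jacobian $r^Q$, where $Q=\sum_j j\dim\g_j$.

An orthonormal basis identifies $\g_1$ with $\R^m$ and gives the left-invariant vector fields $X_1,\dots,X_m$. One has $X_i^\star=-X_i$, and we write $\nh v=(X_1v,\dots,X_mv)$. The map $x(p)=\xi_1$ is a homomorphism onto $\R^m$, and on functions of $x$ alone $X_i=\pa_{x_i}$. We let $\mathscr P_1$ be the space of affine functions of $x$. A \emph{vertical half-space} is a set $\{\la\nu,x\ra>0\}$, with $\nu\in\R^m$ and $|\nu|=1$.

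\subsection{The intrinsic distance}
A horizontal curve of length $T$ is a curve $\gamma:[0,T]\to\G$ with $\gamma'=\sum h_iX_i(\gamma)$ and $|h|\le1$. The infimum of the lengths of such curves joining two points is the Carnot--Carath\'eodory distance $d_C$. It is finite, left-invariant and homogeneous, and it is comparable to the gauge pseudo-distance. Gauge balls $B(p,s)$ are needed only to state the theorem. We work with
\[
|z|=d_C(e,z),\qquad B_r(p)=\{d_C(p,\cdot)<r\},\qquad \|v\|_{p,r}=\Big(\frac1{|B_r(p)|}\int_{B_r(p)}|v|^2\Big)^{1/2},
\]
and omit $p$ when $p=e$. Note that $|B_r(p)|=|B_1|r^Q$ and $|x(p)-x(p')|\le d_C(p,p')$.

\subsection{H\"older and Sobolev classes}
The class $\Gamma^{0,\alpha}$ consists of the functions that are $\alpha$-H\"older continuous for $d_C$, and $[\,\cdot\,]_\alpha$ is the seminorm on the set under consideration. Using the gauge instead changes it by a bounded factor. A continuous $v$ is in $\Gamma^{1,\alpha}$ if $\nh v\in\Gamma^{0,\alpha}$. The space $\W(D)$ consists of the $v\in L^2(D)$ with $\nh v\in L^2(D)$, and $\W_0(D)$ is the closure in it of $C_0^\infty(D)$. Elements of $\W_0(D)$ are extended by zero.

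Given $0\le\chi\in C_0^\infty(B_1)$ with integral one, let $\chi_\ve=\ve^{-Q}\chi\circ\delta_{1/\ve}$. The mollification
\begin{equation}\label{moll}
v\mapsto\int\chi_\ve(z)\,v(z^{-1}\,\cdot\,)\,dz
\end{equation}
commutes with $\nh$. Hence smooth functions are locally dense in $\W$, the usual chain rule holds, and compactly supported elements of $\W(D)$ lie in $\W_0(D)$. Mollification also shows that, if $v$ and its distributional gradient $\nh v$ are continuous, then along horizontal curves
\begin{equation}\label{ftc}
v(p\gamma(T))-v(p\gamma(0))=\int_0^T\la\nh v(p\gamma(t)),h(t)\ra\,dt .
\end{equation}
In particular, the derivatives $X_iv$ then exist in the classical sense.

\begin{lemma}\label{transl}
If $v\in\W(B_{3R})$ and $|z|\le R$, then
\begin{equation}\label{tr}
\|v(\,\cdot\,z)-v\|_R\le C(\G)\,|z|\,\|\nh v\|_{3R}.
\end{equation}
Consequently, a sequence that is eventually bounded in $\W(B_R)$ for each $R$ has a subsequence converging in $L^2_{loc}(\G)$.
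\end{lemma}

\begin{proof}
We may assume that $v$ is smooth. Join $e$ to $z\ne e$ by a horizontal curve of length $T<2|z|$, and take the $L^2(B_R)$ norm of \eqref{ftc} with respect to $p$. Minkowski's inequality and the right invariance of the measure give \eqref{tr}. For a sequence $v_k$ as in the statement, \eqref{tr} shows that $\int v_k(\,\cdot\,z)\chi_\ve(z)\,dz$ is within $O(\ve)$ of $v_k$ in $L^2(B_R)$, uniformly in $k$. For fixed $\ve$ these functions are bounded and equicontinuous on $B_R$, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

\subsection{Non-characteristic boundaries}
The set $\Om$ is of class $C^{1,\alpha}$ if near each boundary point it has the form $\{\varphi>0\}$, with $\varphi\in C^{1,\alpha}$ and $\nabla\varphi\ne0$ in the Euclidean sense. The point $q\in\pa\Om$ is \emph{non-characteristic} if $\nh\varphi(q)\neq0$.

\begin{definition}\label{flat}
We call $\pa\Om$ \emph{$R$-flat} at $q\in\pa\Om$ if there is $\rho\in\Gamma^{1,\alpha}(B_R(q))$ with
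\[
\Om\cap B_R(q)=\{\rho>0\},\qquad|\nh\rho(q)|=1,\qquad R^\alpha[\nh\rho]_\alpha\le\tfrac18 .
\]
\end{definition}

The Euclidean distance is locally bounded by a multiple of $d_C$, so $\varphi$ is locally in $\Gamma^{1,\alpha}$. At a non-characteristic point we can therefore take $\rho=\varphi/|\nh\varphi(q)|$ and $R$ small, and $R$ can be chosen uniformly on compact sets of such points. Since $\overline{\Sc_{3s/4}}$ is a compact subset of $\Sc_s$, under the hypotheses of Theorem \ref{main} there is $\kappa\in(0,1]$ such that
\begin{equation}\label{kappa}
\pa\Om\text{ is $\kappa s$-flat at every point of }\Sc_{3s/4}.
\end{equation}
The same $\kappa$ serves for all smaller $s$. Nothing else about $\Om$ will be used, so the theorem holds for every open set satisfying \eqref{kappa}.

Let $\rho$ be as in Definition \ref{flat} and $\nu=\nh\rho(q)$. Since $\rho(q)=0$, applying \eqref{ftc} to $\rho-\la\nu,x\ra$ gives
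\begin{equation}\label{taylor}
|\rho(qz)-\la\nu,x(z)\ra|\le\tfrac18R^{-\alpha}|z|^{1+\alpha},\qquad|z|<R .
\end{equation}
For $0<r\le R$, the ball of radius $r/4$ about $\exp(r\nu/2)$ lies in $B_r$, and $\la\nu,x\ra>r/4$ on it. Hence
\begin{equation}\label{cork}
\Om\cap B_r(q)\text{ contains a ball of radius $r/4$ on which }\rho>r/8 .
\end{equation}

\section{The energy estimate and a Liouville theorem}\label{S:basic}

In this section $D\subset U$ are open sets, $\A$ satisfies \eqref{ell} in $D$, and $f$, $g$ are bounded on $D$. The weak form of the equation is
\begin{equation}\label{weak}
\int_D\la\A\nh u,\nh\zeta\ra=\int_D\la f,\nh\zeta\ra+g\zeta,\qquad\zeta\in C_0^\infty(D).
\end{equation}
It is unchanged if a constant vector is subtracted from $f$.

\begin{definition}
A function $u$ on $U$, vanishing outside $D$, is a \emph{solution in $(D,U)$ with data $(f,g)$} if $\eta u\in\W_0(D)$ for all $\eta\in C_0^\infty(U)$ and \eqref{weak} holds.
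\end{definition}

Such a $u$ is in $\W_{loc}(U)$, and it is a solution in $(D\cap U',U')$ for any open $U'\subset U$.

\begin{lemma}[Caccioppoli inequality]\label{cacc}
If $u$ is a solution in $(D,B_{2r}(p))$ and $c\in\R^m$, then
\[
\|\nh u\|_{p,r}\le C(\G,\lambda)\big(r^{-1}\|u\|_{p,2r}+\|f-c\|_{L^\infty(D)}+r\|g\|_{L^\infty(D)}\big).
\]
\end{lemma}

\begin{proof}
For $\eta\in C_0^\infty(B_{2r}(p))$ the test function $\eta^2u$ is admissible, and gives
\begin{equation}\label{energy}
\int_D\eta^2\la\A\nh u,\nh u\ra=\int_D-2\eta u\la\A\nh u,\nh\eta\ra+\la f-c,\nh(\eta^2u)\ra+g\eta^2u .
\end{equation}
Take $0\le\eta\le1$ with $\eta=1$ on $B_r(p)$ and $|\nh\eta|\le C/r$, and use Young's inequality.
\end{proof}

\begin{lemma}\label{adm}
Let $u\in\W_{loc}(D)$ satisfy \eqref{weak} and vanish on $U\setminus D$. Then $u$ is a solution in $(D,U)$ in each of the following cases:
\begin{itemize}
\item[(a)] $u\in C(U)$;
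\item[(b)] $U=\G$, $D$ is $\G$ or a vertical half-space, and $u\in\W_{loc}(\G)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta\in C_0^\infty(U)$. In case (a), put $u_\ve=(|u|-\ve)_+\operatorname{sgn}u$. Then $\eta u_\ve$ has compact support in $D$, and $\nh u_\ve=\mathbf 1_{\{|u|>\ve\}}\nh u$. Testing \eqref{weak} with $\eta^2u_\ve$ gives \eqref{energy} with $u_\ve$ in place of $u$. Thus $\eta u_\ve$ is bounded in $\W_0(D)$ as $\ve\to0$, and its uniform limit $\eta u$ belongs to $\W_0(D)$. In case (b), apply \eqref{moll} to $\eta u$, with $\chi$ supported in $D$. Since $x(zp)=x(z)+x(p)$, the mollified functions belong to $C_0^\infty(D)$.
\end{proof}

Now let $H$ be either $\G$ or a vertical half-space $\{\la\nu,x\ra>0\}$. Set $\M_H=\mathscr P_1$ in the first case and $\M_H=\R\,\la\nu,x\ra_+$ in the second.

\begin{theorem}\label{liouville}
Let $\A$ be constant, and let $\E_\gamma$ be the space of solutions $v$ in $(H,\G)$ with zero data such that $\sup_{R\ge1}R^{-\gamma}\|v\|_R<\infty$. If $\gamma<2$, then $\E_\gamma\subset\M_H$.
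\end{theorem}

\begin{proof}
If $\gamma<-Q/2$, then $\int_{B_R}v^2\to0$ as $R\to\infty$, so $\E_\gamma=\{0\}$. It thus suffices to prove the assertion for $\gamma<2$ assuming it for $\gamma-1$. The non-constant elements of $\M_H$ grow linearly and $\gamma-1<1$, so by this assumption \emph{$\E_{\gamma-1}$ contains only constants}.

Let $v\in\E_\gamma$. Suppose that $2\le j\le\sigma$ and that $v$ depends only on $\xi_1,\dots,\xi_j$, which is trivially so for $j=\sigma$. We claim that $v$ does not depend on $\xi_j$. Let $z=\exp\omega$, with $0\ne\omega\in\g_j$. By the Baker--Campbell--Hausdorff formula, the first $j$ coordinates of both $zp$ and $pz$ are $(\xi_1,\dots,\xi_{j-1},\xi_j+\omega)$. We may therefore define
\[
w(p)=v(zp)-v(p)=v(pz)-v(p).
\]
Left translation by $z$ preserves the $X_i$ and, since $x(z)=0$, also $H$. So the first expression shows that $w$ is a solution in $(H,\G)$ with zero data. The second expression, together with \eqref{tr} and Lemma \ref{cacc}, gives
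\begin{equation}\label{gain}
\|v(\,\cdot\,z)-v\|_R\le C|z|R^{-1}\|v\|_{6R}\le C_v|z|R^{\gamma-1},\qquad R\ge\max\{1,|z|\},
\end{equation}
with $C_v$ independent of $z$. Hence $w\in\E_{\gamma-1}$, and $w$ is a constant $c$. It follows that $v(\,\cdot\,z^n)-v=nc$ for all $n\in\mathbb N$. Apply \eqref{gain} to $z^n=\delta_{n^{1/j}}z$, with $n$ large and $R=|z^n|=n^{1/j}|z|$. We find
\[
n|c|\le C_v|z|^\gamma n^{\gamma/j}.
\]
Since $\gamma<2\le j$, this forces $c=0$. As $\omega$ was arbitrary, the claim is proved.

Using the claim for $j=\sigma,\dots,2$, we see that $v$ is a function of $x$ alone. It belongs to $W^{1,2}_{loc}(\R^m)$ and solves $\operatorname{div}(\A\nabla v)=0$, either in $\R^m$, or in $\{\la\nu,x\ra>0\}$ with zero trace. Since $B_R$ is comparable to the box $\{|\xi_j|<R^j,\ j=1,\dots,\sigma\}$, its Euclidean $L^2$ averages are $O(R^\gamma)$. A linear change of variables, followed in the second case by an odd reflection, turns $v$ into an entire harmonic function of subquadratic growth. Such a function is affine, and therefore $v\in\M_H$.
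\end{proof}

\section{Proof of Theorem \ref{main}}\label{S:main}

We first expand a solution about one point. Let $B=B_R(p)$, with $0<R\le1$. We treat two cases at once, each with its own space $\M$ of comparison functions:
\begin{itemize}
\item[(I)] $D=B$ and $\M=\mathscr P_1$;
\item[(II)] $D=\Om\cap B$, where $\pa\Om$ is $R$-flat at $p\in\pa\Om$, and $\M=\R\,\rho_+$.
\end{itemize}
We assume that $\A$ satisfies \eqref{ell} and $[\A]_\alpha\le\Lambda$ on $D$, that $f\in\Gamma^{0,\alpha}(D)$, and that $g\in L^\infty(D)$. In particular, $\A$ and $f$ extend continuously to $p$. H\"older seminorms and sup norms are taken over $D$. Until the proof of Theorem \ref{main}, constants depend only on $\G,\alpha,\lambda,\Lambda$.

When $B=B_1$, every $\psi\in\M$ satisfies
\begin{equation}\label{model}
\|\psi\|_r\ge c_0r\|\psi\|_1\quad(0<r\le1),\qquad\|\nh\psi\|_\infty+[\nh\psi]_\alpha\le C\|\psi\|_1 ,
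\end{equation}
with $c_0>0$. Indeed, in case (I) the norm $\|a+\la b,x\ra\|_r$ is comparable to $|a|+r|b|$. In case (II), $\|\rho_+\|_r$ is comparable to $r$ by \eqref{taylor} and \eqref{cork}. Observe also that, by Lemma \ref{adm}(a), each $\psi\in\M$ is a solution in $(D,B)$ with data $(\A\nh\psi,0)$.

\begin{lemma}\label{compact}
Let $B=B_1$ and $0<\ve<1$. Let $w\in L^2(B)$ be a solution in $(D,B)$ with data $(f,g)$, orthogonal to $\M$ in $L^2(B_\ve)$. Then, with $C$ independent of $\ve$,
\[
\|w\|_r\le Cr^{1+\alpha}\big(\|w\|_1+[f]_\alpha+\|g\|_\infty\big),\qquad\ve\le r\le1 .
\]
\end{lemma}

\begin{proof}
Suppose not. Then there are $D_k,\M_k,\A_k,f_k,g_k,\ve_k,w_k$ as in the statement, all in the same case (I) or (II), such that $\|w_k\|_1+[f_k]_\alpha+\|g_k\|_\infty\le1$ and
\[
N_k=\max_{\ve_k\le r\le1}r^{-1-\alpha}\|w_k\|_r\longrightarrow\infty .
\]
Let the maximum be attained at $r_k$. Since $\|w_k\|_r\le r^{-Q/2}$, we have $r_k\to0$. Put $t_k=\ve_k/r_k\le1$ and
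\[
v_k=\frac{w_k\circ\delta_{r_k}}{N_kr_k^{1+\alpha}} .
\]
By the choice of $r_k$,
\begin{equation}\label{growth}
\|v_k\|_1=1,\qquad\|v_k\|_L\le L^{1+\alpha}\quad\text{for }t_k\le L\le1/r_k .
\end{equation}
The function $v_k$ is a solution in $(\delta_{1/r_k}D_k,B_{1/r_k})$, with matrix $\A_k\circ\delta_{r_k}$ and data
\[
F_k=\frac{f_k\circ\delta_{r_k}-f_k(e)}{N_kr_k^{\alpha}},\qquad G_k=\frac{r_k^{1-\alpha}}{N_k}\,g_k\circ\delta_{r_k}.
\]
At a point $z$ of $\delta_{1/r_k}D_k$ we have
\begin{equation}\label{small}
|F_k|\le|z|^\alpha/N_k,\qquad|G_k|\le1/N_k,\qquad|\A_k\circ\delta_{r_k}-\A_k(e)|\le\Lambda r_k^\alpha|z|^\alpha .
\end{equation}
By Lemma \ref{cacc}, $v_k$ is eventually bounded in $\W(B_L)$ for each $L$. By Lemma \ref{transl} we may pass to a subsequence along which $v_k\to v$ in $L^2_{loc}(\G)$ and $\nh v_k\to\nh v$ weakly in $L^2_{loc}(\G)$. We may also assume that $\A_k(e)\to\A^0$ and $t_k\to t\in[0,1]$.

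In case (I), let $H=\G$. In case (II) we may assume that $\nh\rho_k(e)\to\nu$, and we let $H=\{\la\nu,x\ra>0\}$. By \eqref{taylor},
\begin{equation}\label{rhok}
r_k^{-1}\rho_k\circ\delta_{r_k}\longrightarrow\la\nu,x\ra\quad\text{locally uniformly}.
\end{equation}
So in both cases $v=0$ a.e.\ outside $H$, and each compact subset of $H$ lies in $\delta_{1/r_k}D_k$ for large $k$. By \eqref{small} we can pass to the limit in \eqref{weak}. In view of Lemma \ref{adm}(b), $v$ is a solution in $(H,\G)$ with matrix $\A^0$ and zero data. From \eqref{growth} we get $\|v\|_1=1$ and $\|v\|_L\le L^{1+\alpha}$ for all $L>t$. Theorem \ref{liouville} now gives $v\in\M_H$. By \eqref{model}, applied to $\M_H$,
\begin{equation}\label{lower}
\|v\|_L\ge c_0L,\qquad0<L\le1 .
\end{equation}

If $t=0$, this contradicts $\|v\|_L\le L^{1+\alpha}$ for small $L$. Let $t>0$. There are $\psi_k\in\M_k$ such that $\psi_k\circ\delta_{r_k}\to v$ uniformly on $B_1$: this is clear in case (I), and follows from \eqref{rhok} in case (II). The orthogonality hypothesis yields
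\[
0=\int_{B_{t_k}}v_k\,(\psi_k\circ\delta_{r_k})\longrightarrow\int_{B_t}v^2,
\]
which again contradicts \eqref{lower}.
\end{proof}

\begin{proposition}\label{expand}
In either case (I) or (II), let $u\in L^2(B)$ be a solution in $(D,B)$ with data $(f,g)$, and put $K=R^{-1-\alpha}\|u\|_{p,R}+[f]_\alpha+\|g\|_\infty$. There is $\psi\in\M$ such that
\begin{gather}
R^{-\alpha}\|\nh\psi\|_\infty+[\nh\psi]_\alpha\le CK,\label{psi}\\
\|u-\psi\|_{p,r}+r\|\nh(u-\psi)\|_{p,r/2}\le CKr^{1+\alpha},\qquad0<r\le R .\label{decay}
\end{gather}
\end{proposition}

\begin{proof}
Replacing $u$ by $R^{-1-\alpha}u(p\,\delta_R\,\cdot\,)$ and $\rho$ by $R^{-1}\rho(p\,\delta_R\,\cdot\,)$ increases neither $K$ nor $\Lambda$. We may thus assume that $B=B_1$ and, by linearity, that $K\le1$.

Let $\psi_\ve\in\M$ be the orthogonal projection of $u$ in $L^2(B_\ve)$. Then $u-\psi_\ve$ is a solution with data $(f-\A\nh\psi_\ve,g)$, and $[\A\nh\psi_\ve]_\alpha\le C\|\psi_\ve\|_1$ by \eqref{model}. Lemma \ref{compact} gives
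\begin{equation}\label{almost}
\|u-\psi_\ve\|_r\le C_1r^{1+\alpha}(1+\|\psi_\ve\|_1),\qquad\ve\le r\le1 .
\end{equation}
Fix $t\in(0,1)$ with $C_1t^\alpha\le c_0/2$. For $\ve\le t$, \eqref{model} and \eqref{almost} imply
\[
c_0t\|\psi_\ve\|_1\le\|u\|_t+\|u-\psi_\ve\|_t\le t^{-Q/2}+\tfrac12c_0t\,(1+\|\psi_\ve\|_1).
\]
Hence $\|\psi_\ve\|_1\le C$. Since $\M$ has finite dimension, $\psi_\ve$ converges to some $\psi\in\M$ along a sequence $\ve\to0$. Now \eqref{psi} follows from \eqref{model}, and \eqref{almost} gives $\|u-\psi\|_r\le Cr^{1+\alpha}$ for $0<r\le1$. The gradient term in \eqref{decay} is bounded by Lemma \ref{cacc}, applied to $u-\psi$ in $B_r$ with $c=(f-\A\nh\psi)(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are three steps: a reduction, an estimate of the mean oscillation of $\nh u$, and the passage to the H\"older seminorm.

\medskip\noindent\textbf{Step 1.}
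By a left translation and a dilation we may assume that $p_0=e$ and $s=1$. This preserves $\kappa$ in \eqref{kappa} and does not increase $[\A]_\alpha$. Replacing $u$ by $u-\phi$ and $f$ by $f-\A\nh\phi$, we may assume that $\phi=0$, because $[\A\nh\phi]_\alpha\le C\Phi$. Finally, we normalize so that $\|u\|_\infty+[f]_\alpha+\|g\|_\infty\le1$ on $\V_1$. Extended by zero, $u$ is continuous in $B(e,1)$. By Lemma \ref{adm}(a) it is a solution in $(\V_1,B(e,1))$.

Fix $R=R(\G,\kappa)\in(0,\kappa]$ so small that $B_R(p)\subset B(e,3/4)$ for $p\in B(e,1/2)$, and $B_R(q)\subset B(e,1)$ for $q\in B(e,3/4)$. From now on constants may also depend on $\kappa$.

\medskip\noindent\textbf{Step 2.}
We show that for each $p\in\V_{1/2}$ there is $\Theta(p)\in\R^m$, with $|\Theta(p)|\le C$, such that for $0<r\le R/8$
\begin{gather}
\|\nh u-\Theta(p)\mathbf 1_\Om\|_{p,r}\le Cr^\alpha,\label{camp}\\
\Om\cap B_r(p)\text{ contains a ball of radius }r/8.\label{dens}
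\end{gather}
Let $\tau=d_C(p,\G\setminus\Om)$. If $\tau\ge R/4$, then \eqref{dens} is trivial, and \eqref{camp} is case (I) of Proposition \ref{expand} in $B_{R/4}(p)$.

Suppose that $\tau<R/4$, and choose $q\in\pa\Om$ with $d_C(p,q)=\tau$. Then $q\in\Sc_{3/4}$. If $r\le2\tau$, we have $B_{r/2}(p)\subset\Om$. If $r>2\tau$, we have $B_{r/2}(q)\subset B_r(p)$, and \eqref{cork} applies. This proves \eqref{dens}.

Let $\psi$ be given by case (II) of Proposition \ref{expand} in $B_R(q)$, and put $w=u-\psi$. This is a solution with data $(f-\A\nh\psi,g)$, and $[f-\A\nh\psi]_\alpha\le C$ by \eqref{psi}. Since $B_\tau(p)\subset\Om\cap B_{2\tau}(q)$, \eqref{decay} gives $\|w\|_{p,\tau}\le C\tau^{1+\alpha}$. We can therefore apply case (I) of Proposition \ref{expand} to $w$ in $B_\tau(p)$, with $K\le C$. We obtain a vector $b\in\R^m$, with $|b|\le C\tau^\alpha$, such that
\[
\|\nh w-b\,\mathbf 1_\Om\|_{p,r}\le Cr^\alpha
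\]
for $r\le\tau/2$. The same bound holds for $\tau/2\le r\le R/8$. Indeed, in that range $B_r(p)\subset B_{3r}(q)$, so by \eqref{decay} at $q$ the left-hand side is at most $C\|\nh w\|_{q,3r}+|b|\le Cr^\alpha$. In view of \eqref{psi}, the estimate \eqref{camp} follows with $\Theta(p)=b+\nh\psi(p)$.

\medskip\noindent\textbf{Step 3.}
Let $p,p'\in\V_{1/2}$ and $r=d_C(p,p')$. If $0<r\le R/16$, the ball in \eqref{dens} lies in $\Om\cap B_r(p)\cap B_{2r}(p')$. On this ball we average the inequality
\[
|\Theta(p)-\Theta(p')|\le|\nh u-\Theta(p)|+|\nh u-\Theta(p')|,
\]
and \eqref{camp} gives $|\Theta(p)-\Theta(p')|\le Cr^\alpha$. If $r>R/16$, the same bound follows from $|\Theta|\le C$. Thus $\Theta$ is $\alpha$-H\"older continuous on $\V_{1/2}$, and so extends to $\overline{\V_{1/2}}$. By \eqref{camp} and the Lebesgue differentiation theorem, $\nh u=\Theta$ a.e.\ in $\V_{1/2}$. By \eqref{ftc} this identity holds everywhere in $\V_{1/2}$ in the classical sense. Hence $u\in\Gamma^{1,\alpha}(\overline{\V_{1/2}})$, and undoing the reductions of Step 1 we obtain \eqref{ap}.
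\end{proof}

\end{document}
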